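\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prof}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The codegree threshold of $F_{3,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codegree threshold $\ex_2(n,F)$ is the largest minimum codegree of an $n$-vertex $3$-graph with no copy of $F$. We consider the $3$-graph $F_{3,3}$, which consists of an edge $abc$ and the nine triples with one vertex in $\{a,b,c\}$ and two in a disjoint set $\{x,y,z\}$. We prove that for all large $n$,
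\[\ex_2(n,F_{3,3})=\floor{\frac n2}.\]
The best previous upper bound, obtained by Balogh, Clemen and Lidick\'y with flag algebras, was $(0.604+o(1))n$. We also show that there are exactly two kinds of near-extremal configuration. One is the complete bipartite $3$-graph, and the other comes from a quasirandom orientation of a complete tripartite graph. Using Hadamard matrices, we show that the second kind attains the threshold exactly for infinitely many $n$.\\
\textbf{Mathematics classification codes:} 05C65; 05C35; 05B20.
\end{abstract}

\section{Introduction}

Tur\'an problems for hypergraphs have been solved for only a few forbidden configurations, and these have become the standard test cases for other notions of extremality. One of them is the six-vertex $3$-graph $F_{3,3}$. Of the four extremal densities compared in the survey of Balogh, Clemen and Lidick\'y~\cite{BCLsurvey}, three are known for $F_{3,3}$. In this paper we determine the fourth, its codegree density, together with the exact threshold and the structure of near-extremal examples.

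\subsection{Notation}

We identify a $3$-graph $G$ with its set of edges, and abbreviate $\{x,y,z\}$ to $xyz$. A set of vertices is \emph{independent} if it contains no edge. The \emph{link graph} of a vertex $v$ is $G_v:=\{xy: vxy\in G\}$, and $G_v[S]$ is its subgraph induced by $S$. The \emph{joint neighbourhood} of two distinct vertices is $G_{xy}:=\{v: vxy\in G\}$. Its size is the \emph{codegree} of $xy$, and $\delta_2(G)$ is the smallest codegree in $G$.

We call $G$ \emph{$F$-free} if it has no subgraph isomorphic to $F$. The \emph{codegree threshold} $\ex_2(n,F)$ is the largest value of $\delta_2(G)$ for an $F$-free $3$-graph $G$ of order $n$. The \emph{codegree density} is $\pi_2(F):=\lim_{n\to\infty}\ex_2(n,F)/n$; Mubayi and Zhao~\cite{MZ} showed that the limit exists.

The \emph{apex set} of three distinct vertices is
\[A(x,y,z):=G_{xy}\cap G_{xz}\cap G_{yz}.\]
Thus $v\in A(x,y,z)$ exactly when $xyz$ is a triangle of $G_v$. Let $K_4^-$ be the $3$-graph with four vertices and three edges, and let
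\[F_{3,3}:=\{abc\}\cup\big\{vxy,\ vxz,\ vyz:\ v\in\{a,b,c\}\big\}.\]
A $3$-graph is $K_4^-$-free if and only if all its apex sets are empty. It is $F_{3,3}$-free if and only if \emph{all its apex sets are independent}.

A \emph{tripartite tournament} $T$ is an orientation of a complete tripartite graph. Its parts $V_1,V_2,V_3$ are indexed modulo $3$. For $v\in V_i$ and $x\in V_{i+1}$, put $T(v,x):=1$ if the arc goes from $v$ to $x$, and $T(v,x):=-1$ otherwise. We say that $v$ \emph{separates} $x,x'\in V_{i+1}$ if $T(v,x)\ne T(v,x')$.

\subsection{Results}

The bounds recorded in~\cite[Table 1]{BCLsurvey} are $1/2\le\pi_2(F_{3,3})\le 0.604$. The lower bound is given by the following example.

\begin{construction}[Bipartite construction]\label{con:B}
For disjoint sets $V_1$ and $V_2$, let $B(V_1,V_2)$ consist of all triples in $V_1\cup V_2$ which meet both sets.
\end{construction}

\noindent Any three vertices include two from the same part, so their apex set lies in the other part. Hence $B(V_1,V_2)$ is $F_{3,3}$-free. A balanced partition of $n\ge4$ vertices gives minimum codegree $\floor{n/2}$. Our first result is that this is asymptotically best possible.

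\begin{theorem}[Codegree density]\label{thm:density}
$\pi_2(F_{3,3})=1/2$.
\end{theorem}

A quite different construction reaches the same density.

\begin{construction}[Tripartite tournament construction]\label{con:P}
Given a tripartite tournament $T$, let $P(T)$ consist of the triples $xx'v$ such that, for some $i$, we have $x,x'\in V_i$ and either $v\in V_{i+1}$, or $v\in V_{i-1}$ and $v$ separates $x$ and $x'$.
\end{construction}

\noindent In $P(T)$, three vertices of $V_i$ have apex set $V_{i+1}$. For $j\ne i$, the apex set of two vertices of $V_i$ and one of $V_j$ lies in $V_j$. A triple meeting all three parts has empty apex set. So $P(T)$ is $F_{3,3}$-free. If the parts are balanced and $T$ is random, then with high probability every pair has codegree $n/3+n/6+o(n)$.

\begin{definition}
A tripartite tournament $T$ on $n$ vertices is \emph{$\eps$-quasirandom} if for all $i$, all $X\subseteq V_i$ and all $Y\subseteq V_{i+1}$ we have $\big|\sum_{x\in X,\,y\in Y}T(x,y)\big|\le\eps n^2$.
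\end{definition}

\begin{theorem}[Stability]\label{thm:stability}
For every $\eps>0$ there are $\eta>0$ and $n_0$ such that every $F_{3,3}$-free $3$-graph $G$ on $n\ge n_0$ vertices with $\delta_2(G)\ge(1/2-\eta)n$ satisfies one of the following.
\begin{enumerate}[(1)]
\item There is a partition of $V(G)$ into sets $V_1,V_2$ of size $(1/2\pm\eps)n$ with $|G\Delta B(V_1,V_2)|\le\eps n^3$.
\item There is an $\eps$-quasirandom tripartite tournament $T$ on $V(G)$, with parts of size $(1/3\pm\eps)n$, such that $|G\Delta P(T)|\le\eps n^3$.
\end{enumerate}
\end{theorem}

To find the exact threshold we have to compare the two constructions down to the constant term. Recall that a \emph{Hadamard matrix} is a square $\pm1$ matrix with pairwise orthogonal rows, or equivalently columns. One exists, for example, whenever the order is a power of $2$.

\begin{theorem}[Codegree threshold]\label{thm:exact}
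There is $n_0$ such that for every $n\ge n_0$,
\[\ex_2(n,F_{3,3})=\floor{\frac n2}.\]
Moreover, if $n=3m\ge n_0$ and there is a Hadamard matrix of order $m$, then some extremal $3$-graph is obtained from a balanced instance of Construction~\ref{con:P} by adding $m^2$ edges.
\end{theorem}

\subsection{Background}

Mubayi and R\"odl~\cite{MR} proved that $F_{3,3}$ has Tur\'an density $3/4$. Keevash and Mubayi~\cite{KM} and Goldwasser and Hansen~\cite{GH} found its exact Tur\'an number, which is attained by Construction~\ref{con:B}. Balogh, Clemen and Lidick\'y~\cite{BCL} showed that for large $n$ the same construction maximises the sum of the squared codegrees. The uniform Tur\'an density of $F_{3,3}$ is $1/4$, a result attributed to Sch\"ulke in~\cite{BCLsurvey}.

Non-zero codegree densities are known for few small $3$-graphs. Mubayi~\cite{Mubayi} treated the Fano plane, whose exact threshold is due to Keevash~\cite{Keevash}. Falgas-Ravry, Marchant, Pikhurko and Vaughan~\cite{FMPV} treated $F_{3,2}=\{abc,abd,abe,cde\}$. There are recent results on tight cycles~\cite{MaRong,PSS} and zycles~\cite{Wang}, and the $3$-graphs of codegree density zero have now been characterised~\cite{DHJLL,KPSS}.

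The work closest to ours is that of Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV}, who proved that $\pi_2(K_4^-)=1/4$. Their idea is to recover a hidden orientation from the equality case of an inequality for limit objects. The codegree condition forces this orientation to be quasirandom, and in the exact problem it forces a (skew) Hadamard matrix. We carry this plan over from empty apex sets to independent ones.

The inequality in~\cite{FPVV} comes from a flag algebra computation. Ours needs no computer: we take a largest almost independent set and apply Ramsey's theorem inside it. Combining regularity with Ramsey's theorem is familiar from uniform Tur\'an problems, see for instance Reiher, R\"odl and Schacht~\cite{RRS}. Construction~\ref{con:P} also has known ingredients. The triples of type $V_iV_iV_{i+1}$ give the lower bound for $F_{3,2}$ in~\cite{FMPV}, and the separation rule is the one in R\"odl's $K_4$-free construction~\cite{Rodl}.

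\subsection{Organization of the paper}

Section~\ref{sec:density} sets up the limit object and proves Theorem~\ref{thm:density}. In Section~\ref{sec:stability} we analyse the equality case, construct the orientation and deduce Theorem~\ref{thm:stability}. Section~\ref{sec:hadamard} contains the two finite arguments involving Hadamard matrices, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}. Some open problems appear in Section~\ref{sec:remarks}.

\section{Ultraproducts and the codegree density of $F_{3,3}$}\label{sec:density}

Fix a sequence $(H^k)_{k\in\mathbb N}$ of $F_{3,3}$-free $3$-graphs of orders $n_k\to\infty$ with $\delta_2(H^k)\ge(1/2-o(1))n_k$. Let $\omega$ be a non-principal ultrafilter on $\mathbb N$. Let $G$ be the ultraproduct of the $H^k$ along $\omega$, and let $V$ be its vertex set.

We use the following standard facts; see Elek and Szegedy~\cite{ES}. Each power $V^r$ carries a complete probability measure $\mu$, the \emph{Loeb measure}, in which points are null. The ultraproduct of sets $S_k\subseteq V(H^k)^r$ is called \emph{internal} and has measure $\lim_\omega|S_k|/n_k^r$. Every measurable set differs from an internal set by a null set. The measure on $V^r$ extends the product measure, is invariant under permuting coordinates, and satisfies Fubini's theorem.

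The $3$-graph $G$ is $F_{3,3}$-free, and \emph{every} two distinct vertices $x,y$ satisfy
\begin{equation}\label{eq:codegree}
\mu(G_{xy})\ge\delta:=\lim_\omega\frac{\delta_2(H^k)}{n_k}\ge\frac12.
\end{equation}
All subsets of $V^r$ below are measurable. Equalities, inequalities and inclusions between sets or functions on $V^r$ are meant up to null sets.

\subsection{Profiles and blocks}

For bounded measurable functions $f,g,h$ on $V$, put
\[e(f,g,h):=\int_{V^3}\one_G(x,y,z)f(x)g(y)h(z)\,d\mu,\]
where a set may stand for its indicator function. Let $w$ be the conditional expectation of $\one_G$ with respect to the product $\sigma$-algebra on $V^3$. Replacing $\one_G$ by $w$ does not change $e$. Like any function measurable in the product $\sigma$-algebra, $w$ is $\cB^{\otimes3}$-measurable for some countably generated $\sigma$-algebra $\cB$ of measurable subsets of $V$. Fix such a $\cB$.

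The \emph{profile} of $S\subseteq V$ is $\prof S:=\mathbb E[\one_S\mid\cB]$. By the choice of $\cB$,
\[e(S,S,S)=e(\prof S,\prof S,\prof S).\]
Profiles lie in the set $\cK$ of $\cB$-measurable functions $V\to[0,1]$, to which we give the weak topology of $L^2(V,\cB,\mu)$. This Hilbert space is separable, so $\cK$ is compact and metrisable. Fix a metric $\dist$ on it. The function $e$ is continuous on $\cK^3$, because $w$ can be approximated in $L^1$ by linear combinations of indicators of boxes.

Call $S$ \emph{sparse} if $e(S,S,S)=0$. In particular, apex sets are sparse. Let $\alpha$ be the supremum of the measures of sparse sets. A \emph{block} is a sparse set of measure $\alpha$.

\begin{lemma}\label{lem:sparse}
If $f\in\cK$ is a limit of profiles of sparse sets, then $\{f>0\}$ is sparse. Moreover, blocks exist, every block belongs to $\cB$, and $\alpha>0$.
\end{lemma}

\begin{proof}
By continuity $e(f,f,f)=0$, which gives the first statement. Apply it to a convergent sequence of profiles of sparse sets whose measures tend to $\alpha$. Then $\mu\{f>0\}\ge\int f=\alpha$, so $\{f>0\}$ is a block. For any block $U$, the sparse set $\{\prof U>0\}\in\cB$ contains $U$, and so equals $U$.

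For each edge $xyz$, two of $G_{xy},G_{xz},G_{yz}$ meet in measure at least $1/6$, by~\eqref{eq:codegree}. Hence the quadruples spanning at least three edges have positive measure. By symmetry and Fubini's theorem some apex set is non-null, so $\alpha>0$.
\end{proof}

Let $U$ be a block. Say that a pair $xy$ \emph{avoids} $U$ if $G_{xy}\cap U$ is null. Almost every pair in $U$ does so.

\begin{definition}\label{def:sequence}
A \emph{$U$-sequence} is a sequence $x_1,x_2,\ldots$ of distinct vertices of $U$ such that
\begin{enumerate}[(i)]
\item every pair $x_ix_j$ avoids $U$, and for each $i$ the pair $x_iz$ avoids $U$ for almost every $z\in U$;
\item the profiles $\prof{G_{x_ix_j}}$ and $\prof{A(x_i,x_j,x_l)}$ each converge in $\cK$ as the smallest of the (distinct) indices tends to infinity.
\end{enumerate}
\end{definition}

\noindent A subsequence of a $U$-sequence is a $U$-sequence with the same two limits.

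To construct such sequences we use a well-known form of Ramsey's theorem. \emph{For every map $\phi$ from the $r$-subsets of $\mathbb N$ to $\cK$, there is an infinite set $I$ such that $\phi(s)$ converges as $\min s\to\infty$ with $s\subseteq I$.} Indeed, covering $\cK$ by finitely many small sets and applying the usual theorem gives infinite sets $I_1\supseteq I_2\supseteq\cdots$ such that the values of $\phi$ on $I_j$ form a set of diameter at most $1/j$. Now take $i_1<i_2<\cdots$ with $i_j\in I_j$.

\begin{lemma}\label{lem:choose}
Let $S_1,S_2,\ldots$ be non-null subsets of a block $U$. Then there are $x_i\in S_i$ such that some subsequence of $(x_i)$ is a $U$-sequence. If all $S_i$ also lie in a block $U'$, the subsequence can be taken to be a $U'$-sequence as well.
\end{lemma}

\begin{proof}
Choose the $x_i$ one at a time. Condition~(i), for one block or for two, excludes only a null set of choices at each step. Then apply Ramsey's theorem twice to obtain~(ii).
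\end{proof}

\subsection{Proof of $\pi_2(F_{3,3})=1/2$}

For disjoint sets $U,C\in\cB$, let
\[p_{U,C}:=\tfrac12(1+\one_C-\one_U).\]
This function is $0$ on $U$, is $1$ on $C$, and is $1/2$ elsewhere.

\begin{lemma}\label{lem:key}
Let $U$ be a block and $(x_i)$ a $U$-sequence. Then $\delta=1/2$, and there is a block $C$ disjoint from $U$ such that
\[\prof{G_{x_ix_j}}\to p_{U,C}\qquad\text{and}\qquad\mu\big(A(x_i,x_j,x_l)\setminus C\big)\to0.\]
\end{lemma}

\begin{proof}
Let $p$ and $t$ be the limits of $\prof{G_{x_ix_j}}$ and $\prof{A(x_i,x_j,x_l)}$, respectively. Both vanish on $U$. The set $C:=\{t>0\}$ is therefore disjoint from $U$, and it is sparse by Lemma~\ref{lem:sparse}. Also
\[\mu\big(A(x_i,x_j,x_l)\setminus C\big)\to\int_{V\setminus C}t=0.\]

Fix $m\ge3$ and put $X_i:=\{x_{i+1},\ldots,x_{i+m}\}$. The measure of the set of $v\notin C$ for which $G_v[X_i]$ has a triangle tends to $0$ as $i\to\infty$. So for each $S\in\cB$ disjoint from $C$, Mantel's theorem gives
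\[\binom m2\int_Sp=\lim_{i\to\infty}\int_S\big|G_v[X_i]\big|\,dv\le\frac{m^2}4\,\mu(S).\]
Letting $m\to\infty$ shows that $p\le1/2$ outside $C$. Hence $p\le p_{U,C}$, and by~\eqref{eq:codegree},
\begin{equation}\label{eq:key}
\frac12\le\delta\le\int p\le\frac12+\frac{\mu(C)-\alpha}2\le\frac12.
\end{equation}
Equality holds throughout, so $\delta=1/2$, $\mu(C)=\alpha$ and $p=p_{U,C}$.
\end{proof}

\noindent We call $C$ the \emph{target} of the $U$-sequence.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Construction~\ref{con:B} gives the lower bound. If $\pi_2(F_{3,3})>1/2$, then we can choose $(H^k)$ with $\delta>1/2$. Lemmas~\ref{lem:sparse} and~\ref{lem:choose} provide a block $U$ and a $U$-sequence, and this contradicts Lemma~\ref{lem:key}.
\end{proof}

\section{Stability of Constructions~\ref{con:B} and~\ref{con:P}}\label{sec:stability}

We keep the setting of Section~\ref{sec:density} and draw out the consequences of equality in~\eqref{eq:key}.

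\subsection{The successor of a block}

\begin{claim}
Any two blocks are equal or disjoint. In particular, there are finitely many blocks.
\end{claim}

\begin{proof}
If blocks $U$ and $U'$ have non-null intersection, Lemma~\ref{lem:choose} gives a $U$-sequence which is also a $U'$-sequence. By Lemma~\ref{lem:key}, each of $U$ and $U'$ is the zero set of $\lim\prof{G_{x_ix_j}}$.
\end{proof}

Next we repeat the proof of Lemma~\ref{lem:key} with one vertex held fixed.

\begin{lemma}\label{lem:extra}
Let $(x_i)$ be a $U$-sequence with target $C$, and put $W:=V\setminus(U\cup C)$. Let $z$ be any vertex, and let $q$ be an accumulation point of the profiles $\prof{G_{x_iz}}$. Then there is a sparse set $D\in\cB$ such that $q=0$ on $C\setminus D$ and $q\le1/2$ on $W\setminus D$.
\end{lemma}

\begin{proof}
Pass to a subsequence omitting $z$ along which $\prof{G_{x_iz}}\to q$ and $\prof{A(x_i,x_j,z)}$ converges, say to $t'$. Then $D:=\{t'>0\}$ is sparse and $\mu(A(x_i,x_j,z)\setminus D)\to0$.

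Fix $m$ and define $X_i$ as before. Let $e_i(v):=|G_v[X_i]|$ and $a_i(v):=|G_{vz}\cap X_i|$. For $v\notin D$ outside a set of measure $o(1)$, the set $G_{vz}\cap X_i$ is independent in $G_v[X_i]$. For every $S\in\cB$ we have
\[\int_Sa_i\to m\int_Sq\qquad\text{and}\qquad\int_Se_i\to\binom m2\int_Sp_{U,C}.\]

First let $S=C\setminus D$. Outside a set of measure $o(1)$, on $S$ we have $a_i\le1+\binom{a_i}2\le1+\binom m2-e_i$. Integrating gives $m\int_Sq\le\mu(S)$. As $m$ is arbitrary, $q=0$ on $S$.

Now let $S\in\cB$ be a non-null subset of $W\setminus D$. A triangle-free graph with $m$ vertices and independence number $b$ has maximum degree at most $b$ and a vertex cover of size $m-b$. It therefore has at most $b(m-b)=m^2/4-(b-m/2)^2$ edges. Hence on $S$, outside a set of measure $o(1)$,
\[\max\{a_i-m/2,\,0\}^2\le m^2/4-e_i.\]
The average of the right-hand side over $S$ tends to $m/4$. By the Cauchy--Schwarz inequality, $m\int_Sq\le(m/2+\sqrt m/2)\mu(S)$. Letting $m\to\infty$ finishes the proof.
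\end{proof}

\begin{lemma}\label{lem:successor}
For every block $U$ there is a block $U^+\ne U$ with the following properties, where $W(U):=V\setminus(U\cup U^+)$.
\begin{enumerate}[(i)]
\item For almost every $(x,y)\in U^2$ we have $\prof{G_{xy}}=p_{U,U^+}$.
\item For every vertex $z$ and almost every $x\in U$, there is a sparse set $D\in\cB$ such that $\prof{G_{xz}}$ is $0$ on $U^+\setminus D$ and at most $1/2$ on $W(U)\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $U$-sequence $(x_i)$, and let $C$ and $W$ be as in Lemma~\ref{lem:extra}. For almost every $z\in U$, each accumulation point $q$ of $\prof{G_{x_iz}}$ vanishes on $U$. With $D$ as in that lemma,
\[\frac12\le\int q\le\mu(D\cap C)+\frac{\mu(D\cap W)}2+\frac{1-2\alpha}2.\]
Since $\mu(D)\le\alpha$, this forces $D=C$ and $q=p_{U,C}$. Thus $\prof{G_{x_iz}}\to p_{U,C}$ for almost every $z\in U$. For each block $C\ne U$ define
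\[h_C(x):=\int_U\dist\big(\prof{G_{xz}},p_{U,C}\big)\,dz.\]
By bounded convergence, $h_C(x_i)\to0$ along every $U$-sequence with target $C$.

It follows that $\min_Ch_C=0$ almost everywhere on $U$. Otherwise Lemma~\ref{lem:choose} would give a $U$-sequence on which this minimum is bounded away from $0$. So for almost every $x\in U$ there is a block $C(x)$ with $\prof{G_{xz}}=p_{U,C(x)}$ for almost every $z\in U$. As $G_{xz}=G_{zx}$, we have $C(x)=C(z)$ for almost every pair. Hence $C(x)$ is almost everywhere equal to a single block $U^+$, proving~(i).

For~(ii), fix $z$. Since $\cK$ is separable, for almost every $x\in U$ all the sets
\[S_i:=\big\{x'\in U:\ h_{U^+}(x')=0,\ \dist(\prof{G_{x'z}},\prof{G_{xz}})<1/i\big\}\]
are non-null. Lemma~\ref{lem:choose} gives a $U$-sequence $(x_i)$ with $h_{U^+}(x_i)=0$ and $\prof{G_{x_iz}}\to\prof{G_{xz}}$. If its target is $C$, then $\alpha\dist(p_{U,U^+},p_{U,C})=h_C(x_i)\to0$, so $C=U^+$. Now apply Lemma~\ref{lem:extra}.
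\end{proof}

\subsection{Recovering the orientation}

A graph $L$ on $V$ is viewed as a symmetric subset of $V^2$. We write $L[S,S']:=L\cap(S\times S')$ and $L[S]:=L[S,S]$. The \emph{density} of $L[S,S']$ is its measure divided by $\mu(S)\mu(S')$, and \emph{complete} means of density $1$. We call $L[S]$ a \emph{bisection} if, up to a null set, it is complete bipartite with two \emph{sides} of measure $\mu(S)/2$. Mantel's theorem takes the following form.

\begin{lemma}\label{lem:mantel}
If $\mu(S)>0$ and the triangles of $L[S]$ form a null set, then $L[S]$ has density at most $1/2$, with equality only if it is a bisection.
\end{lemma}

\begin{proof}
Normalise the measure of $S$ to $1$. Let $d(x)$ be the degree of $x$, and let $\rho=\int d$. Almost every edge $xy$ has $d(x)+d(y)\le1$, so $2\rho^2\le2\int d^2\le\rho$. If $\rho=1/2$, then $d=1/2$ almost everywhere. The neighbourhood $N$ of a typical vertex then has measure $1/2$, and $L[N]$ is null. So $L[N,S\setminus N]$ is complete, and this accounts for all of $L[S]$.
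\end{proof}

Let $U$ be a block and $W=W(U)$. By Lemma~\ref{lem:successor}(i), $G_v[U]$ is complete for almost every $v\in U^+$. So the apex set of almost every triple in $U$ contains $U^+$, and equals $U^+$ by the definition of $\alpha$. For almost every $v\in W$, the triangles of $G_v[U]$ therefore form a null set. If $W$ is non-null, the average density of these graphs is $1/2$, again by Lemma~\ref{lem:successor}(i). Lemma~\ref{lem:mantel} now shows that
\begin{equation}\label{eq:bisection}
G_v[U]\text{ is a bisection for almost every }v\in W.
\end{equation}

As in~\cite{FPVV}, we define an orientation by making one choice and following edges away from it. Fix $x_0\in U$ such that $G_{vx_0}\cap U$ is a side of $G_v[U]$ for almost every $v\in W$; almost every $x_0$ will do. For $v\in W$ and $x\in U$, put $T_U(v,x):=1$ if $vx_0x\in G$, and $T_U(v,x):=-1$ otherwise. For almost every $(v,x,x')\in W\times U^2$,
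\begin{equation}\label{eq:orientation}
vxx'\in G\quad\Longleftrightarrow\quad T_U(v,x)\ne T_U(v,x').
\end{equation}
Say that $v$ \emph{halves} $Y\subseteq U$ if $\int_YT_U(v,x)\,dx=0$. The first part of the next lemma says that $T_U$ is quasirandom.

\begin{lemma}\label{lem:halve}
Let $U$ be a block.
\begin{enumerate}[(i)]
\item Each set $Y\subseteq U$ is halved by almost every $v\in W(U)$.
\item A sparse set whose intersection with $U$ is non-null is contained in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:orientation} and Lemma~\ref{lem:successor}(i),
\[\int_W\Big(\int_YT_U(v,x)\,dx\Big)^2dv=\int_{Y^2}\big(\mu(W)-2\mu(G_{xx'}\cap W)\big)\,dx\,dx'=0,\]
which proves~(i). Thus if $Y$ is non-null, then $G_v[Y]$ has density at least $1/2$ for almost every $v\notin U$. For a sparse set $S$, take $Y=S\cap U$. Then $0=e(S\setminus U,Y,Y)\ge\mu(S\setminus U)\mu(Y)^2/2$, which proves~(ii).
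\end{proof}

The next two lemmas hold for every vertex $v$, with no exceptional null set. This will matter in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:triangles}
Let $U$ be a block and $v$ a vertex.
\begin{enumerate}[(i)]
\item If $G_v[U^+]$ is non-null, then the triangles of $G_v$ in $U^3$ and in $U\times U\times U^+$ form null sets.
\item If $G_v[U]$ is non-null, then the triangles of $G_v$ in $U\times U^+\times U^+$ form a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $\Omega\subseteq V^3$ \emph{spreads over} $S$ if, for each non-null $Y\subseteq S$, the set $A(\tau)\cap Y$ is non-null for almost every $\tau\in\Omega$. We claim that $U^3$ and $U\times U\times U^+$ spread over $U^+$, and that $U\times U^+\times U^+$ spreads over $U$.

We have already seen this for $U^3$. For almost all $x,x'\in U$ and $y,y'\in U^+$,
\[A(x,x',y)\cap U^+=G_{xy}\cap G_{x'y}\cap U^+\qquad\text{and}\qquad A(x,y,y')\cap U=G_{yy'}\cap U.\]
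If $U^{++}=U$, these sets are $U^+$ and $U$, and the claim holds. Otherwise $U\subseteq W(U^+)$; write $T=T_{U^+}$. Given $Y\subseteq U^+$, almost every $x\in U$ halves $Y$, and almost every $x'\in U$ then halves both halves. So $\mu(A(x,x',y)\cap Y)=\mu(Y)/4$ for almost every $(x,x',y)$. The case $Y=U^+$ also shows that $\int_{U^+}T(x,y)T(x',y)\,dy=0$ for almost every $(x,x')$. Hence for each $Y\subseteq U$,
\[\int_{(U^+)^2}\Big(\int_YT(x,y)T(x,y')\,dx\Big)^2dy\,dy'=\int_{Y^2}\Big(\int_{U^+}T(x,y)T(x',y)\,dy\Big)^2dx\,dx'=0.\]
Thus $\mu(G_{yy'}\cap Y)=\mu(Y)/2$ for almost every $(y,y')$. This proves the claim.

Now suppose that $\Omega$ spreads over $S$ and that $G_v[S]$ is non-null. The set $Y$ of those $y\in S$ with $\mu(G_{vy}\cap S)>0$ is non-null. By Fubini's theorem, for almost every $\tau\in\Omega$ the set $A(\tau)$ has non-null intersection with $Y$, and also with $G_{vy}\cap S$ for almost every $y\in Y$. For such $\tau$ there are $y,y'\in A(\tau)$ with $vyy'\in G$. Since $A(\tau)$ is independent, $v\notin A(\tau)$. That is, $\tau$ is not a triangle of $G_v$.
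\end{proof}

\begin{lemma}\label{lem:cross}
Let $U$ be a block, and let $v$ be a vertex such that $G_v[U]$ is a bisection.
\begin{enumerate}[(i)]
\item If $G_v[U^+]$ is complete, then $G_v[U,U^+]$ is null.
\item If $G_v[U^+]$ is a bisection, then $\mu(G_{vx}\cap U^+)\le\alpha/2$ for almost every $x\in U$, and $G_v[U,U^+]$ has density at most $1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangles}(ii), for almost every $x\in U$ the set $G_{vx}\cap U^+$ induces a null subgraph of $G_v$. This gives~(i).

For~(ii), let $X_1,X_2$ be the sides of $G_v[U]$ and $Y_1,Y_2$ the sides of $G_v[U^+]$. By Lemma~\ref{lem:triangles}, $G_{vx}\cap U^+$ lies within one side for almost every $x\in U$, and so does $G_{vy}\cap U$ for almost every $y\in U^+$. Thus almost all degrees in $G_v[U,U^+]$ are at most $\alpha/2$. If this bipartite graph is covered by one of the four sides, its density is at most $1/4$.

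Otherwise, after relabelling, $G_v[X_1,Y_1]$ and $G_v[X_2,Y_2]$ are both non-null. Then the sets
\[X:=\{x\in X_2:\mu(G_{vx}\cap Y_2)>0\},\qquad Y:=\{y\in Y_1:\mu(G_{vy}\cap X_1)>0\}\]
are non-null. For almost every $(x,y)\in X\times Y$ we have $G_{xy}\supseteq U$, $G_{vx}\supseteq X_1$ and $G_{vy}\supseteq Y_2$, and so
\[A(x,y,v)\supseteq(G_{vy}\cap X_1)\cup(G_{vx}\cap Y_2\cap G_{xy}).\]
The first set on the right is non-null. We show that so is the second, for a non-null set of pairs $(x,y)$. This is clear if $U^{++}=U$. If not, then for almost every $x\in X$ the graph $G_x[U^+]$ is a bisection and $x$ halves $Y$. One of its sides has non-null intersection with $G_{vx}\cap Y_2$, and almost every $y\in Y$ on the other side is as required.

We have found an apex set with non-null intersection with both $U$ and $U^+$, contrary to Lemma~\ref{lem:halve}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

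By~\eqref{eq:bisection}, applied to $U$ and to $U^+$, almost every $v\in W(U)$ falls under one of the two cases of Lemma~\ref{lem:cross}. Consequently
\begin{equation}\label{eq:upper}
e(U,U^+,R)\le\tfrac14\alpha^2\mu(R)\qquad\text{for all }R\subseteq W(U).
\end{equation}
The codegree condition supplies a competing lower bound.

\begin{lemma}\label{lem:lower}
Suppose that $\alpha<1/2$, and let $U$ be a block. Then $W(U)$ contains a block, and
\begin{equation}\label{eq:lower}
e(U,S,R)\ge\tfrac12\alpha\mu(S)\mu(R)\qquad\text{for all }S,R\in\cB\text{ contained in }W(U).
\end{equation}
\end{lemma}

\begin{proof}
Put $W=W(U)$, so that $\mu(W)=1-2\alpha>0$. For almost every $z\in W$ and almost every $x\in U$, the profile $q:=\prof{G_{xz}}$ has $\int_Uq=\alpha/2$ and $\int_{U^+}q\le\alpha/2$, by~\eqref{eq:bisection} and Lemma~\ref{lem:cross}. Let $D$ be given by Lemma~\ref{lem:successor}(ii).

If $D\cap U^+$ is non-null, then $D\subseteq U^+$ by Lemma~\ref{lem:halve}(ii), so $q\le1/2$ on $W$. Since $\int q\ge1/2$, we get $q=1/2$ on $W$ and $\int_{U^+}q=\alpha/2$. If $D\cap U^+$ is null, then
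\[\frac12\le\int q\le\frac\alpha2+\frac{\mu(W)}2+\frac{\mu(D\cap W)}2\le\frac12.\]
In this case $D$ is a block inside $W$, and $q$ is $1$ on $D$ and $1/2$ on $W\setminus D$.

In both cases $q\ge1/2$ on $W$, which gives~\eqref{eq:lower}. By~\eqref{eq:upper} the average of $\int_{U^+}q$ is at most $\alpha/4$, so the second case does occur.
\end{proof}

We can now prove the limit version of Theorem~\ref{thm:stability}.

\begin{theorem}\label{thm:limit}
For some $r\in\{2,3\}$, the set $V$ is partitioned into blocks $U_1,\ldots,U_r$ with $U_i^+=U_{i+1}$, indices being taken modulo $r$. If $r=3$, then $e(U_1,U_2,U_3)=0$.
\end{theorem}

\begin{proof}
There are at least two blocks, so $\alpha\le1/2$. If $\alpha=1/2$, we are done with $r=2$. Assume that $\alpha<1/2$.

Suppose that $U^{++}=U$ for every block $U$. Take a block $U$ and, by Lemma~\ref{lem:lower}, a block $D\subseteq W(U)$. Since $D^{++}=D$, we have $D^+\notin\{U,U^+\}$, so $U$ and $U^+$ lie in $W(D)$. Then $e(D,U,U^+)$ is at least $\alpha^3/2$ by~\eqref{eq:lower} and at most $\alpha^3/4$ by~\eqref{eq:upper}, a contradiction.

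Hence there are three distinct blocks $U_1$, $U_2=U_1^+$ and $U_3=U_2^+$. Let $R$ be the complement of their union. Applying~\eqref{eq:lower} to $U_2$ and~\eqref{eq:upper} to $U_1$ gives
\[\tfrac12\alpha^2\mu(R)\le e(U_1,U_2,R)\le\tfrac14\alpha^2\mu(R).\]
So $R$ is null and $\alpha=1/3$. Lemma~\ref{lem:cross}(i) gives $e(U_1,U_2,U_3)=0$. Finally, if $U_3^+$ were $U_2$, then by~\eqref{eq:bisection} almost every $(x,z)\in U_1\times U_3$ would have $\mu(G_{xz})=1/6+0+1/6<1/2$. Therefore $U_3^+=U_1$.
\end{proof}

From now on we take the $U_i$ to be internal sets which partition $V$ exactly. They come from partitions $V(H^k)=U_1^k\cup\dots\cup U_r^k$. We say that a statement holds for \emph{most} $k$ if the set of such $k$ belongs to $\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If the theorem fails for some $\eps$, choose $(H^k)$ to consist of counterexamples with $n_k\ge k$ and $\delta_2(H^k)\ge(1/2-1/k)n_k$, and apply Theorem~\ref{thm:limit}.

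If $r=2$, then $G=B(U_1,U_2)$ up to a null set, so~(1) holds for most $k$. If $r=3$, then $W(U_i)=U_{i-1}$, and the functions $T_{U_i}$ define an internal tripartite tournament $T$. Write it as an ultraproduct of tripartite tournaments $T^k$. By Lemma~\ref{lem:successor}(i), \eqref{eq:orientation} and Theorem~\ref{thm:limit}, we have $G=P(T)$ up to a null set. By Lemma~\ref{lem:halve}(i), $\int_{X\times Y}T=0$ for all internal $X\subseteq U_i$ and $Y\subseteq U_{i+1}$. So $T^k$ is $\eps$-quasirandom and~(2) holds for most $k$. Either case is a contradiction.
\end{proof}

\section{Tripartite tournaments and Hadamard matrices}\label{sec:hadamard}

All $3$-graphs in this section are finite. We first show that Construction~\ref{con:P} can be adjusted to have minimum codegree exactly $n/2$.

View a Latin square as a set $L$ of triples, each meeting all of $V_1,V_2,V_3$, such that any two vertices from different parts lie in exactly one triple. An \emph{intercalate} is a set of four triples $x'yz$, $xy'z$, $xyz'$, $x'y'z'$ of $L$ on six distinct vertices. Latin squares with no intercalate exist for every order $m>8$, by results of Kotzig, Lindner and Rosa~\cite{KLR}, McLeish~\cite{McLeish}, and Kotzig and Turgeon~\cite{KT}.

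\begin{proposition}\label{prop:construction}
Suppose that there is a Hadamard matrix of order $m>8$. Then there are a tripartite tournament $T$ with parts of size $m$ and a Latin square $L$ such that $P(T)\cup L$ is $F_{3,3}$-free and has minimum codegree $3m/2$.
\end{proposition}

\begin{proof}
Normalise the matrix so that its first row is all ones. The other rows have sum $0$, and any two columns differ in exactly $m/2$ of them. Replace the first row by any $\pm1$ row with sum $0$, and use the resulting matrix as $(T(v,x))_{v\in V_i,\,x\in V_{i+1}}$ for each $i$. Let $L$ have no intercalate.

A pair inside a part has codegree at least $m+m/2$. A pair in $V_i\times V_{i+1}$ has $m-1$ joint neighbours in $V_i$, $m/2$ in $V_{i+1}$ and one in $V_{i-1}$. So the minimum codegree is $3m/2$.

Three vertices of $V_i$ have apex set $V_{i+1}$. For $j\ne i$, the apex set of two vertices of $V_i$ and one of $V_j$ lies in $V_j$, because $V_i$ is independent and no pair is in two triples of $L$. The apex set of a triple $xyz$ meeting all three parts has at most one vertex in each part. An edge $x'y'z'$ inside it would complete an intercalate. So all apex sets are independent.
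\end{proof}

The next proposition shows that such a $3$-graph cannot do better. Averaging alone leaves open the value $(n+1)/2$. To exclude it, we show that equality forces a Hadamard matrix, and then use the orthogonality of its rows.

\begin{proposition}\label{prop:tripartite}
Let $H$ be an $F_{3,3}$-free $3$-graph whose $n$ vertices are partitioned into independent sets $V_1,V_2,V_3$ of sizes $m_1,m_2,m_3\ge11$. Suppose that for each $i$ we have $m_{i-1}<2(m_i-1)$, and $|H_v[V_i]|\le m_i^2/4$ for all $v\in V_{i-1}$. Then $\delta_2(H)\le n/2$.
\end{proposition}

\begin{proof}
Suppose not. Averaging the codegrees of the pairs in $V_i$ gives
\begin{equation}\label{eq:average}
\frac{n+1}2\le\delta_2(H)\le m_{i+1}+m_{i-1}\frac{\floor{m_i^2/4}}{\binom{m_i}2}\le m_{i+1}+\frac{m_{i-1}}2+\frac{m_{i-1}}{2(m_i-1)}.
\end{equation}
The last term is less than $1$, so $m_i\le m_{i+1}$ for each $i$. Thus all parts have the same size $m$. If $m$ is even, then the integer $\delta_2(H)$ lies strictly between $3m/2$ and $3m/2+1$, which is impossible. So $m$ is odd, and the third expression in~\eqref{eq:average} equals $(n+1)/2$.

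The first two inequalities in~\eqref{eq:average} are therefore equalities. Each pair in $V_i$ forms an edge with every vertex of $V_{i+1}$ and with exactly $(m+1)/2$ vertices of $V_{i-1}$. Also $|H_v[V_i]|=\floor{m^2/4}$ for each $v\in V_{i-1}$. A triangle in $H_v[V_i]$ would have an apex set containing $V_{i+1}\cup\{v\}$, which is not independent. By the equality case of Mantel's theorem, $H_v[V_i]$ is complete bipartite with sides of sizes $(m\pm1)/2$.

Let $S$ be the $V_1\times V_2$ matrix whose row $v$ is $1$ on the larger side of $H_v[V_2]$ and $-1$ on the smaller. Then $S\one=\one$ and $S^tS=(m+1)I-J$, where $J$ is the all-ones matrix. Hence $S^t\one=S^tS\one=\one$. Adding to $S$ a row and a column of entries $-1$ thus gives a matrix with orthogonal columns, that is, a Hadamard matrix of order $m+1$. Any two of its non-constant rows are orthogonal to each other and to the constant row, so they show each of the four sign patterns $(m+1)/4$ times. Consequently,
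\begin{equation}\label{eq:common}
|H_{xy}\cap H_{x'y}\cap V_2|\ge\frac{m-3}4\ge2\qquad\text{for all distinct }x,x'\in V_1\text{ and all }y\in V_2.
\end{equation}

Choose $y\in V_2$, and choose $z$ in the larger side of $H_y[V_3]$. The pair $yz$ has $m-1$ joint neighbours in $V_2$ and $(m-1)/2$ in $V_3$. Its codegree is at least $(3m+1)/2$, so it has two joint neighbours $x,x'\in V_1$. Put $D:=H_{xx'}\cap V_3$, a set of size $(m+1)/2$.

If $z\in D$, then $A(x,x',y)$ contains $z$ and, by~\eqref{eq:common}, two vertices of $V_2$. These three vertices form an edge, a contradiction. If $z\notin D$, then $A(x,x',z)\supseteq D\cup\{y\}$, so $D$ is independent in $H_y[V_3]$. By its size, $D$ is the larger side of this graph. But that side contains $z$, again a contradiction.
\end{proof}

\section{The codegree threshold of $F_{3,3}$}\label{sec:exact}

We return to the limit $G$ and the partition from Theorem~\ref{thm:limit}. For a vertex $v$, let $\rho_i(v)$ be the density of $G_v[U_i]$. The following lemma says that an atypical vertex contributes strictly less than a typical one to the codegrees inside the blocks.

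\begin{lemma}\label{lem:vertex}
Every vertex $v$ satisfies $\sum_{i=1}^r\rho_i(v)\le r/2$. If equality holds, then there is $i$ such that $\rho_i(v)=0$, $\rho_{i-1}(v)=1$ and, when $r=3$, the graph $G_v[U_i,U_{i+1}]$ is complete.
\end{lemma}

\begin{proof}
Write $\rho_j=\rho_j(v)$. By Lemmas~\ref{lem:triangles}(i) and~\ref{lem:mantel}, if $\rho_{j+1}>0$ then $\rho_j\le1/2$, with equality only if $G_v[U_j]$ is a bisection.

Suppose that all $\rho_j$ are positive. Their sum is then at most $r/2$. In the case of equality every $G_v[U_j]$ is a bisection, and Lemma~\ref{lem:cross}(ii) shows that $G_v$ has density at most $1/4$ between any two blocks. Then $G_v$ has density less than $1/2$, contrary to~\eqref{eq:codegree}.

So assume that $\rho_i=0$. For $r=2$ there is nothing more to prove. Let $r=3$. If $\rho_{i-1}=0$, the sum is at most $1$. Otherwise $\rho_{i+1}\le1/2$, and the sum is at most $3/2$. Equality requires $G_v[U_{i-1}]$ to be complete and $G_v[U_{i+1}]$ to be a bisection. In that case $G_v[U_{i+1},U_{i-1}]$ is null by Lemma~\ref{lem:cross}(i). So almost every $z\in U_{i+1}$ has $\mu(G_{vz}\cap U_i)\ge1/2-1/6=\mu(U_i)$, as required.
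\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

By Construction~\ref{con:B} and Proposition~\ref{prop:construction}, it is enough to show that $\ex_2(n,F_{3,3})\le n/2$ for large $n$. Suppose not, and choose $(H^k)$ with $\delta_2(H^k)\ge(n_k+1)/2$ for all $k$. Write $H=H^k$ and $n=n_k$. Statements about $H$ are meant for most $k$, and $o(1)$ denotes a quantity with limit $0$ along $\omega$.

For $S\subseteq V(H)$, let $\rho(v,S):=|H_v[S]|/\binom{|S|}2$. Averaging the codegrees of the pairs in $S$ gives
\begin{equation}\label{eq:double}
\delta_2(H)\le\sum_{v\in V(H)}\rho(v,S).
\end{equation}
Put $\eps:=10^{-4}$. Let $V_i$ be the set of vertices $v$ such that
\begin{enumerate}[(a)]
\item $\rho(v,U_i^k)\le\eps$ and $\rho(v,U_{i-1}^k)\ge1-\eps$;
\item if $r=3$, then $H_v$ contains at least a $(1-\eps)$-fraction of the pairs in $U_i^k\times U_{i+1}^k$.
\end{enumerate}
The sets $V_i$ are disjoint by~(a). Let $Z$ be the set of remaining vertices, and put $m_i:=|V_i|$. By Theorem~\ref{thm:limit} and Lemma~\ref{lem:successor}(i), all but $o(n)$ vertices of $U_i^k$ lie in $V_i$. Thus $|V_i\Delta U_i^k|=o(n)$, $|Z|=o(n)$ and $m_i=(1/r+o(1))n$.

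\begin{claim}\label{cl:independent}
Each $V_i$ is independent.
\end{claim}

\begin{proof}
The links of any three vertices of $V_i$ share at least a $(1-3\eps)$-fraction of the pairs in $U_{i-1}^k$, so they share a triangle. The three vertices then lie in an apex set.
\end{proof}

\begin{claim}\label{cl:gap}
There is a constant $c>0$ such that $\sum_i\rho(v,V_i)\le r/2-c$ for all $v\in Z$.
\end{claim}

\begin{proof}
We may assume that $Z\ne\emptyset$ for most $k$. Let $v_k\in Z$ maximise the sum, and let $v$ be the vertex of $G$ given by $(v_k)$. The limit of the maximum along $\omega$ is $\sum_i\rho_i(v)$. By Lemma~\ref{lem:vertex} this is at most $r/2$, and equality would put $v_k$ in some $V_i$ for most $k$.
\end{proof}

If $r=2$, these two claims give $\rho(v,V_1)+\rho(v,V_2)\le1$ for every vertex $v$. Then $2\delta_2(H)\le n$ by~\eqref{eq:double}, a contradiction. So $r=3$.

\begin{claim}\label{cl:book}
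If $v\in V_{i-1}$, then $|H_v[V_i]|\le m_i^2/4$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:independent}, every pair $xx'$ in $V_i$ satisfies
\[|H_{xx'}\cap V_{i+1}|\ge n/2-m_{i-1}-|Z|\ge0.49\,m_{i+1}.\]
Call the pair \emph{bad} if $|H_{xx'}\cap V_{i+1}|<0.95\,m_{i+1}$. By~(b), each $x\in V_i$ is in at most $(20\eps+o(1))m_i\le m_i/100$ bad pairs.

Suppose that a triangle of $H_v[V_i]$ has at most one bad pair. Its apex set contains $v$ and at least $0.39\,m_{i+1}$ vertices of $V_{i+1}$. By~(a) we have $\rho(v,V_{i+1})\ge1-\eps-o(1)$, so this apex set contains an edge, which is impossible. Hence every triangle of $H_v[V_i]$ has at least two bad pairs. It follows that every edge of $H_v[V_i]$ lies in at most $m_i/50$ triangles.

By a theorem of Edwards and of Khad\v{z}iivanov and Nikiforov (see~\cite{BN}), a graph with $m$ vertices and more than $m^2/4$ edges has an edge in at least $m/6$ triangles. The claim follows.
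\end{proof}

By Claims~\ref{cl:independent} and~\ref{cl:book}, each $v\in V_{i-1}$ satisfies
\[\sum_{j=1}^3\rho(v,V_j)\le1+\frac{m_i}{2(m_i-1)}=\frac32+\frac{3+o(1)}{2n}.\]
Summing~\eqref{eq:double} over the three parts and using Claim~\ref{cl:gap}, we obtain
\[\frac{3(n+1)}2\le3\delta_2(H)\le\frac{3n}2+\frac32+o(1)-c|Z|.\]
Hence $Z=\emptyset$. Now $H$ satisfies the hypotheses of Proposition~\ref{prop:tripartite}, so $\delta_2(H)\le n/2$. This contradiction proves Theorem~\ref{thm:exact}. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Extremal $3$-graphs of the second kind}

For $K_4^-$, the results of~\cite{FPVV} tie the value of the threshold to the existence of skew Hadamard matrices. For $F_{3,3}$ the value is unconditional, thanks to Construction~\ref{con:B}, and the design-theoretic difficulty moves to the list of extremal $3$-graphs. Proposition~\ref{prop:construction} needs only an $m\times m$ sign matrix with zero row sums in which any two columns differ in at least $m/2$ places.

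\begin{problem}
For which $n$ is there an $F_{3,3}$-free $3$-graph of minimum codegree $\floor{n/2}$ that is close to Construction~\ref{con:P}?
\end{problem}

Our use of limits gives no bound on $n_0$ in Theorem~\ref{thm:exact}, and it would be of interest to find one.

\subsection{The tetrahedron}

Czygrinow and Nagle~\cite{CN} conjectured that the complete $3$-graph $K_4$ also has codegree density $1/2$. The corresponding statement for uniform Tur\'an density was recently proved in~\cite{Bucic,KKLLSW}. Our argument does not give their conjecture. In a $K_4$-free $3$-graph only the apex sets of edges are required to be empty, whereas Lemma~\ref{lem:key} uses the apex sets of triples inside a sparse set.

\end{document}
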